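\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
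\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{Infinitely many nodal solutions to critical elliptic problems with large Hardy terms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\quad
We study the critical problem
\[
-\Delta u-\mu\frac{u}{|x|^2}=\la u+|u|^{2^*-2}u\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om,
\]
in an arbitrary smooth bounded domain $\Om\subset\R^N$ containing the origin, $N\ge7$. Let $\ov\mu=(N-2)^2/4$. Cao and Yan found infinitely many solutions for $0\le\mu<\ov\mu-4$. We treat the range $\ov\mu-4<\mu<\ov\mu$ and obtain infinitely many nodal solutions for every $\la$ between $0$ and the first eigenvalue, apart from one value of $\la$ when $\mu>\ov\mu-1$. This includes the values of $\la$ below the threshold for ground states. No symmetry, smallness or genericity is assumed. The proof rests on a family of nondegenerate entire solutions, made of a ring of bubble towers, whose leading coefficient at infinity is extremely small but not zero.

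\section{Introduction}

This paper deals with the number of solutions of
\begin{equation}\label{pro}
\left\{\begin{aligned}
-\Delta u-\mu\frac{u}{|x|^2}&=\la u+|u|^{2^*-2}u&&\text{in }\Om,\\
u&=0&&\text{on }\partial\Om.
\end{aligned}\right.
\end{equation}
Here $\Om\subset\R^N$ is a smooth bounded domain, $0\in\Om$, $2^*=\frac{2N}{N-2}$, $\la>0$ and $0\le\mu<\ov\mu:=\frac{(N-2)^2}{4}$. We write $\la_1$ for the first Dirichlet eigenvalue of $-\Delta-\mu|x|^{-2}$.

For $\mu=0$ this is the problem of Brezis and Nirenberg \cite{BN}. Devillanova and Solimini \cite{DS} proved that it has infinitely many solutions if $N\ge7$, by showing that subcritical approximations with bounded energy cannot blow up. Sun, Wei and Yang \cite{SWY} obtained infinitely many solutions in the three-dimensional ball by a gluing construction that uses its symmetry.

For $\mu>0$ the existence of ground states was studied by Jannelli \cite{J} and by Ghoussoub and Robert \cite{GR}. Nodal solutions were found in \cite{CH,CP,FG}. Cao and Yan \cite{CY} extended the theorem of Devillanova and Solimini to $N\ge7$ and $\mu<\ov\mu-4$; see also \cite{CZ}. The number $\ov\mu-4$ is a real barrier. Esposito, Ghoussoub, Pistoia and Vaira \cite{EGPV} showed that for $\mu\ge\ov\mu-4$ and small $\la$ the ball carries no radial nodal solution. For such $\mu$, the existence results for nodal solutions in general domains collected in \cite{EGPV} all require $\la\ge\la_1$ and give finitely many. Perturbation methods have needed a small parameter in the equation. Bartsch and Guo \cite{BG} constructed multi-bubble solutions and bubble towers for a slightly subcritical exponent and $\mu\to0$, and towers for $\la\to0$ and $\mu<\ov\mu-4$ appear in \cite{EGPV}.

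Here we pass the barrier, keeping the domain and all parameters fixed. Our solutions combine the two shapes studied in \cite{BG}: they have many concentration points, and each point carries a tower.

The statements require some notation. Put $n=\frac{N-2}2$ and $\nu=\sqrt{\ov\mu-\mu}$, so that $\mu>\ov\mu-4$ means $\nu<2$. The energy is
\[
J(u)=\frac12\int_\Om\Big(|\nabla u|^2-\mu\frac{u^2}{|x|^2}-\la u^2\Big)-\frac1{2^*}\int_\Om|u|^{2^*},\qquad u\in H_0^1(\Om).
\]
Let $S_{\mu,\la}$ be the infimum of the first integral subject to $\|u\|_{2^*}=1$, and let $\la^*=\sup\{\la:S_{\mu,\la}=S_{\mu,0}\}$. If $\nu<1$ and $\la$ is not an eigenvalue, there is a unique solution of $(-\Delta-\mu|x|^{-2}-\la)\mathbb G=0$ in $\Om\setminus\{0\}$ that vanishes on $\partial\Om$ and has the form
\begin{equation}\label{mass}
\mathbb G(x)=|x|^{-n-\nu}+\mathfrak m(\la)|x|^{-n+\nu}+o(|x|^{-n+\nu})\qquad\text{as }x\to0 .
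\end{equation}
The number $\mathfrak m(\la)$ is the mass. The following facts are from \cite{GR,J}, for $\mu>0$. If $\nu\ge1$, then $\la^*=0$. If $\nu<1$, then $0<\la^*<\la_1$, the mass is strictly increasing on $[0,\la_1)$, and $\mathfrak m(\la)>0$ implies $S_{\mu,\la}<S_{\mu,0}$. For $\la<\la^*$ the infimum is not attained.

Our main result is the following.

\begin{theorem}\label{thm1}
Let $N\ge7$, $\ov\mu-4<\mu<\ov\mu$ and $\la\in(0,\la_1)\setminus\{\la^*\}$. Then \eqref{pro} has a sequence of nodal solutions $u_k$ with $J(u_k)\to\infty$.
\end{theorem}

For $\mu\le\ov\mu-1$ no value of $\la\in(0,\la_1)$ is excluded. For $\la<\la^*$ we know of no earlier result that gives even one nontrivial solution in a general domain. Theorem \ref{thm1} follows from a criterion that also applies above $\la_1$.

\begin{theorem}\label{thm2}
Let $N\ge7$, $\ov\mu-4<\mu<\ov\mu$ and $\la>0$. The conclusion of Theorem \ref{thm1} holds in each of the following cases.
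\begin{itemize}
\item[a)] $\la<\la_1$ and $S_{\mu,\la}<S_{\mu,0}$.
\item[b)] Problem \eqref{pro} has a nondegenerate solution $u_0$ with $\lim_{x\to0}|x|^{n-\nu}u_0(x)\ne0$.
\item[c)] $\mu>\ov\mu-1$, $\la$ is not an eigenvalue, and $\mathfrak m(\la)<0$.
\end{itemize}
\end{theorem}

The solutions concentrate at the origin, where the limiting problem is
\begin{equation}\label{limit}
-\Delta Q-\mu\frac{Q}{|x|^2}=|Q|^{2^*-2}Q,\qquad Q\in D^{1,2}(\R^N).
\end{equation}
Its positive solutions were classified by Terracini \cite{T}. We use nodal ones.

\begin{theorem}\label{thm3}
Let $N\ge7$, $0<\mu<\ov\mu$ and $B>0$. If the integer $h$ is large, then for all large $k$ problem \eqref{limit} has a nodal solution $Q$ with the following properties.
\begin{itemize}
\item[a)] $Q$ consists of $2k$ bubble towers at the vertices of a regular polygon inscribed in a unit circle. Their heights are alternately $h+1$ and $h$.
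\item[b)] $Q$ is nondegenerate: the kernel of the linearized operator in $D^{1,2}(\R^N)$ is generated by dilations and rotations.
\item[c)] $\lim_{|x|\to\infty}|x|^{n+\nu}Q(x)$ exists, is not zero, and has modulus at most $k^{-B}$.
\end{itemize}
\end{theorem}

Property c) is the point of the construction. Suppose that an entire solution with coefficient $a$ at infinity is inserted at scale $r$ into a solution with coefficient $b$ at the origin. Their interaction has order $abr^\nu$, and the term $\la u$ contributes order $r^2$. For $1<\nu<2$ the two balance at a small scale only if $a$ is very small and not zero; the other cases are similar. If all towers have the same height and alternating signs, then $a=0$ by symmetry. One more bubble on every second tower produces a coefficient whose size is a power of $1/k$, and the exponent grows geometrically with $h$. Hence $r$ can be made so small that it outweighs every power of $k$ lost in inverting the linearized operator. This is why the domain needs no symmetry.

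Several ingredients come from earlier work. Wei and Yan \cite{WY} used the number of bubbles as a parameter. Rings of bubbles occur in \cite{DMPP} and, for negative $\mu$, in \cite{MW1}; chains with alternating signs occur in \cite{MPW,SWY}. Musso and Wei \cite{MW2} proved nondegeneracy of a ring by Fourier analysis; see also \cite{LS}. Local Pohozaev identities are used for nondegeneracy in \cite{GMPY}, and towers for $N\ge7$ are built in \cite{P}. The idea of gluing a nodal profile with a small coefficient at infinity is in \cite{SWY}. There it is obtained by an inversion about a nodal point, a symmetry that the Hardy term destroys.

Our result is not complete in three respects. We do not treat $\mu=\ov\mu-4$, or $\la=\la^*$ when $\mu>\ov\mu-1$. For $\la\ge\la_1$ we have only the conditional statements b) and c) of Theorem \ref{thm2}. Finally, the towers require $N\ge7$.

Section \ref{s2} fixes notation. Theorem \ref{thm3} is proved in Section \ref{s3}, and Theorems \ref{thm1} and \ref{thm2} in Section \ref{s4}. The two appendices contain the technical lemmas for these sections.

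\section{Notations and preliminary results}\label{s2}

Constants $C$ may depend on $h$, but not on $k$. The letters $A$ and $c$ denote positive exponents that \emph{depend neither on $k$ nor on $h$}. All three may change from line to line. We write
\[
X\preceq Y\quad\text{if}\quad|X|\le Ck^AY .
\]
Limits are taken as $k\to\infty$ with $h$ fixed, along subsequences if necessary. Set
\[
\theta=\tfrac4{N-2}\le\tfrac45,\quad p=1+\theta,\quad K=\tfrac1{1-\theta},\quad\gamma=\tfrac65,\quad f(u)=|u|^\theta u,\quad F(u)=\tfrac1{2^*}|u|^{2^*}.
\]

Let $U=C_0(1+|y|^2)^{-n}$ solve $-\Delta U=U^p$, and let $\Gamma$ be the fundamental solution of $-\Delta$. Write $\sq(\su)=-\int_{\R^N}\Delta\su$ and $\sq_0=\sq(U)$, so that $\sq_0\Gamma=C_0|y|^{2-N}$. By \cite{BE}, the kernel of $-\Delta-f'(U)$ in $D^{1,2}(\R^N)$ is spanned by $Z_0=-U-\frac1ny\cdot\nabla U$ and $Z_\al=\partial_\al U$, $1\le\al\le N$. Scaling gives
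\begin{equation}\label{Z0}
Z_0(0)=-C_0,\qquad\sq(Z_0)=\sq_0,\qquad2\int UZ_0=\theta\|U\|_2^2 .
\end{equation}
Let $\wh Z_\al$ be $Z_\al$ times a radial cut-off supported in $2<|y|<3$, normalized by $\int\wh Z_\al Z_{\al'}=\delta_{\al\al'}$.

We work on the cylinder $M=\R\times S^{N-1}$, writing $x=e^t\sigma$ and replacing $u$ by $|x|^nu$. Then \eqref{pro} and \eqref{limit} become
\[
Lu=\la e^{2t}u+f(u)\qquad\text{and}\qquad Lu=f(u),\qquad\text{where }L=-\Delta_M+\nu^2,
\]
and $D^{1,2}(\R^N)$ becomes $H^1(M)$. We denote by $G$ both $L^{-1}$ and its kernel. The kernel is invariant under isometries, and
\[
G(x,x')\asymp\min\{\dist(x,x'),1\}^{2-N}e^{-\nu|t-t'|}.
\]
Each derivative costs at most a factor $C/\min\{\dist(x,x'),1\}$. In normal coordinates $G=\Gamma(y-y')(1+O(|y|^2+|y'|^2))$, with the corresponding estimate for the gradient. If $|g|\le Be^{-(\nu+c)t}$ for $t\ge1$ and $|Gg|\le B$ for $t=1$, separation of variables gives, for some $c'>0$,
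\begin{equation}\label{far}
Gg=\frac{e^{-\nu t}}{2\nu|S^{N-1}|}\int_Mg\,e^{\nu t}+O(Be^{-(\nu+c')t})\qquad\text{in the $C^1$ sense, for }t\ge2 .
\end{equation}

Fix a point $(0,\sigma_*)$ and an orthonormal frame $e_1,\dots,e_N$ there. For $\al\ge1$ let $X_\al$ be the Killing field with value $e_\al$ and vanishing covariant derivative at this point, and put $\varpi_\al=0$. Let
\[
X_0=\sinh t\,(\sigma\cdot\sigma_*)\,\partial_t-\cosh t\,\nabla_\sigma(\sigma\cdot\sigma_*),\qquad\varpi_0=\cosh t\,(\sigma\cdot\sigma_*).
\]
The symmetric part of $\nabla X_0$ is $\varpi_0$ times the metric, and $\Delta\varpi_0=-2n\varpi_0$. In normal coordinates $X_0=y\cdot\nabla+O(|y|^3)$ and $X_\al=\partial_\al+O(|y|^2)$. With $\mathcal D_\al u=X_\al u+n\varpi_\al u$, a direct computation gives the Pohozaev identity
\begin{equation}\label{poh}
\begin{gathered}
(Lu-f(u))\,\mathcal D_\al u=\operatorname{div}\mathcal J_\al+\mu\varpi_\al u^2,\\
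\mathcal J_\al=-\mathcal D_\al u\,\nabla u+\Big(\frac12|\nabla u|^2+\frac{\nu^2}2u^2-F(u)\Big)X_\al+\frac n2u^2\nabla\varpi_\al .
\end{gathered}
\end{equation}

We use the contraction principle in the following form.

\begin{lemma}\label{ift}
Let $\Phi$ be a $C^1$ map on a closed ball of radius $\rho$ about $\bx_0$ in a Banach space. Let $\mathcal L$ be an isomorphism with $\|\mathcal L^{-1}\|\le B$. If $\|D\Phi-\mathcal L\|\le\frac1{2B}$ on the ball and $\|\Phi(\bx_0)\|\le\frac\rho{2B}$, then $\Phi$ has exactly one zero $\bx$ in the ball, and $\|\bx-\bx_0\|\le2B\|\Phi(\bx_0)\|$.
\end{lemma}

\section{Entire solutions with a ring of bubble towers}\label{s3}

\subsection{The finite dimensional reduction}

Fix $h\ge2$. Let $\ell=\pi/k$ and $x_j=(0,(\cos j\ell,\sin j\ell,0,\dots,0))$ for $j\in\mathbb Z/2k$. Let $\vartheta$ be the angle in the $(\sigma_1,\sigma_2)$-plane. At $x_j$ we use the frame $e_1=\partial_\vartheta$, $e_2=\partial_t$, $e_\al=\partial_{\sigma_\al}$ for $\al\ge3$. It defines normal coordinates $y$ and the objects $X_{j,\al}$, $\mathcal D_{j,\al}$.

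At $x_j$ we place a tower of height $h_j$. In the \emph{neutral} ring $h_j=h$ for all $j$. In the \emph{charged} ring $h_j=h+1$ for even $j$ and $h_j=h$ for odd $j$. This subsection applies to both. Let $\cS'$ be the group generated by $\vartheta\mapsto-\vartheta$, $\vartheta\mapsto\vartheta+2\ell$, and $O(N-2)$ acting on $(\sigma_3,\dots,\sigma_N)$. Let $\cS$ be generated by $\cS'$ and $t\mapsto-t$. All constructions below are equivariant under $\cS$.

Put $\eta=\sum_{j\ge1}(-1)^{j+1}j^{2-N}\in(0,1)$. Let $\kappa_i=\mu\|U\|_2^2/(n\sq_0C_0)$ for $i\ge2$ and $\kappa_1=\kappa_2/(2\eta)$. The scales are defined by
\begin{equation}\label{scales}
\eps_0=\ell,\qquad(\eps_1/\ell)^{2n}=\kappa_1\eps_1^2,\qquad(\eps_i/\eps_{i-1})^n=\kappa_i\eps_i^2\quad(i\ge2).
\end{equation}
Thus $\eps_1\asymp\ell^{(N-2)/(N-4)}$ and $\eps_i\asymp\eps_{i-1}^K$ for $i\ge2$. We also set
\[
\delta=\eps_1/\ell,\qquad E=\eps_1^n\ell^{2-N},\qquad R_1=\ell/5,\qquad R_i=\sqrt{\eps_i\eps_{i-1}}\quad(i\ge2).
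\]
The number $E$ is the size of a tower at its neighbours.

\medskip\noindent\emph{Norms.}
Let $B_j=B(x_j,\ell/4)$, $d_j=\min\{\dist(\cdot,x_j),1\}$ and $d=\min_jd_j$. Let $\langle j\rangle=1+\dist(j,2k\mathbb Z)$. We use the weights $m_j\equiv1$ and $m_j=\langle j-j_0\rangle^{-4}$, with $j_0$ arbitrary. Define
\[
w_j=e^{-\nu|t|}\sum_{i=1}^{h_j}\frac{\eps_i^n}{(\eps_i+d_j)^{N-2}},\quad w^m=\sum_jm_jw_j,\quad
W^m=\begin{cases}\displaystyle m_j\sum_{i=1}^{h_j}\frac{\eps_i^{n+\gamma}}{(\eps_i+d_j)^{N+\gamma}}&\text{in }B_j,\\[2mm]
\eps_1^\gamma d^{-2-\gamma}e^{-\theta\nu|t|/2}w^m&\text{elsewhere.}\end{cases}
\]
For continuous $g$ put $\|g\|_m=\sup|g|/W^m$. Vectors indexed by $j$ carry the norm $\sup_j|\cdot|/m_j$. When $m\equiv1$ we omit it. For a function $u$ on $B_j$ we write
\[
[u]_j=\sup_{B_j}\big(|u|/w+|Lu|/W\big).
\]

\noindent\emph{Moving the towers.}
For small $\xi\in(\R^N)^{2k}$ let $\Psi_\xi$ be the time-one map of the field $\ell\sum_{j,\al}\zeta_0(d_j/\ell)\,\xi_{j,\al}X_{j,\al}$. Here the cut-off $\zeta_0$ equals $1$ on $[0,0.3]$ and $0$ beyond $0.4$, so $\Psi_\xi$ is an isometry on each $B_j$. Put
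\[
g_\xi=g\circ\Psi_\xi^{-1},\qquad G_\xi g=(Gg_\xi)\circ\Psi_\xi .
\]
We look for solutions of the form $Gg_\xi$. In $B_j$ we have $LG_\xi g=g$.

\medskip\noindent\emph{Pohozaev functionals.}
For $1\le i\le h_j$ set
\[
\langle S,u\rangle_{j,i,0}=\frac1{\eps_i^2}\int_{B(x_j,R_i)}S\,\mathcal D_{j,0}u,\qquad
\langle S,u\rangle_{j,i,\al}=\frac{\eps_{i-1}}{\eps_i^2}\int_{B(x_j,R_i)}S\,\mathcal D_{j,\al}u\quad(\al\ge1),
\]
and $P(u)=\langle Lu-f(u),u\rangle$. Consider a sequence with $[u]_j\le C$, where $j$ may depend on $k$. By Lemma \ref{A2} it has \emph{profiles} $\su_i=\su_{j,i}\in D^{1,2}(\R^N)$, $1\le i\le h_j$, and a harmonic \emph{outer profile} $\su_0$. They are defined by the following limits for $y\neq0$:
\begin{equation}\label{prof}
(-1)^{j+i-1}\eps_i^nu(\eps_iy)\to\su_i(y),\qquad(-1)^jE^{-1}u(\ell y)\to\sq(\su_1)\Gamma(y)-\su_0(y).
\end{equation}
The same lemma gives
\begin{equation}\label{Plim}
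P_{j,i,0}(u)\to\mu\int_{\R^N}\su_i^2-n\kappa_i\sq(\su_i)\su_{i-1}(0),\qquad
P_{j,i,\al}(u)\to-\kappa_i\sq(\su_i)\partial_\al\su_{i-1}(0).
\end{equation}
If $u=G_\xi g$ with $\|g\|\le C$, then
\begin{equation}\label{outer}
\su_{j,0}(y)=\sum_{l\in\mathbb Z\setminus\{0\}}(-1)^{l+1}\sq(\su_{j+l,1})\,\Gamma(y-le_1-\xi_{j+l}+\xi_j).
\end{equation}

\noindent\emph{The system.}
Let $\wh Z_{j,i,\al}=(-1)^{j+i-1}\eps_i^{-n-2}\wh Z_\al(y/\eps_i)$. With $u=G_\xi g$, we define $\Phi(g,\bc,\xi)$ to be the collection of
\begin{equation}\label{sys}
g-f(u)-\sum\bc_{j,i,\al}\wh Z_{j,i,\al},\qquad P(u),\qquad\int u\,\wh Z_{j,h_j,\al}\quad(\al\ge1).
\end{equation}
The last components centre each tower at its smallest bubble. The system \emph{with source $S$} is obtained by subtracting $S\circ\Psi_\xi$ from the first component and $\langle S\circ\Psi_\xi,u\rangle$ from the second. By Lemmas \ref{A1} and \ref{A2}, $\Phi$ is bounded in $C^{1,\theta}$, uniformly in $k$, for bounded $g,\bc$ and small $\xi$.

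Let
\[
g_*=\sum_{j,i}(-1)^{j+i-1}\zeta_0(2d_j/\ell)\,\eps_i^{-n-2}U^p(y/\eps_i).
\]
We call $g$ \emph{admissible} if $\|g-g_*\|\to0$. Then all profiles of $Gg$ equal $U$, and $\su_0(0)=2\eta C_0$, $\nabla\su_0(0)=0$. Conversely, Lemmas \ref{A1}b) and \ref{A2}a) show:
\begin{equation}\label{adm}
\text{if $\|g\|\le C$ and $\su_{j,i}=U$ for all $j$ and $i\ge1$, then $f(Gg)$ is admissible.}
\end{equation}
Together with \eqref{Plim} and the choice of $\kappa_i$, this gives $\Phi(g_*,0,0)\to0$.

At a zero of the system with source $S$ and admissible $g$ we have $\bc=0$, so $Gg_\xi$ solves $Lu=f(u)+S$. Indeed, the second component says that $\sum\bc\,\wh Z$ is orthogonal to each $\mathcal D_{j,\al}u$ on each ball $B(x_j,R_i)$. After rescaling, the $\mathcal D_{j,\al}u$ tend to nonzero multiples of the $Z_\al$. Hence $\bc_{j,i,\cdot}=0$ successively for $i=h_j,\dots,1$.

Now let $g$ be admissible. For a variation $(\dot g,\dot\bc,\dot\xi)$ at $(g,0,0)$, let $\dot u$ be the variation of $G_\xi g$, and put
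\[
\by_j=\Big(\int\dot u\,\wh Z_{j,1,0},\ \dot\xi_j\Big)\in\R^{1+N}.
\]
Let $\mathcal A$ be $D\Phi(g,0,0)$ with the components $\dot P_{j,1,\cdot}$ replaced by $\by_j$.

\begin{proposition}\label{lin}
For large $k$ the operator $\mathcal A$ is invertible, and $\|\mathcal A^{-1}\|_m\le C$ for each weight $m$. If a variation is bounded and all components of its image other than $\by$ tend to zero, then
\begin{equation}\label{linprof}
\dot\su_{j,i}=K^{i-1}(\lim\by_{j,0})\,Z_0,\qquad1\le i\le h_j .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} Suppose that a variation is bounded in the $m$-norm and that the components other than $\by$ tend to zero in that norm. Fix $j$ and divide by $m_j$. Then $[\dot u]_j\le C$ by Lemma \ref{A1}, and the profiles satisfy
\[
-\Delta\dot\su_i=f'(U)\dot\su_i+\sum_\al(\lim\dot\bc_{j,i,\al})\wh Z_\al .
\]
Testing with $Z_\al$ gives $\dot\bc_{j,i,\al}\to0$. Hence $\dot\su_i=\sum_\al z_{i,\al}Z_\al$. For $i\ge2$, the linearization of \eqref{Plim} and \eqref{Z0} yield
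\[
\nabla\dot\su_{i-1}(0)=0,\qquad(\theta-1)z_{i,0}+z_{i-1,0}=0 .
\]
The first equation gives $z_{i,\al}=0$ for $\al\ge1$ and $i<h_j$. The centring condition gives the same for $i=h_j$. The second equation then proves \eqref{linprof}.

\emph{Step 2.} Suppose that there are variations of $m$-norm one whose images tend to zero. Then $\|\dot\xi\|_m\to0$. By Step 1, applied to arbitrary sequences $j$, we have $\|\dot\bc\|_m\to0$ and all profiles of $\dot u/m_j$ vanish. Therefore
\[
|\dot g|\le Cw^\theta|\dot u|+o(W^m).
\]
At core points, as defined in Appendix \ref{appA}, $\dot u=o(w^m)$ by Lemma \ref{A2}a). At other points $|\dot u|\le Cw^m$ and $w^\theta w^m=o(W^m)$. Thus $\|\dot g\|_m\to0$, a contradiction.

For fixed $k$ the map $\dot g\mapsto f'(u)G\dot g$ is compact, because its values are locally equicontinuous and decay like $e^{-p\nu|t|}$. The numbers of scalar unknowns and scalar equations agree. So $\mathcal A$ has index zero and is invertible.
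\end{proof}

Given $\by$, solve $\mathcal A(\dot g,\dot\bc,\dot\xi)=(0,\by)$ and set $(\bH\by)_j=\dot P_{j,1,\cdot}$. This defines the reduced matrix $\bH$. Inverting $D\Phi$ amounts to inverting $\bH$. Let
\[
\wp(\tau)=\sum_{l\ge1}(-1)^{l+1}l^{-N}(1-\cos l\tau).
\]

\begin{proposition}\label{red}
We have $|\bH_{j,j+l}|\le C\langle l\rangle^{-4}$, and $\bH_{j,j+l}\to\bH^\infty_l$ for each $l$. Up to a nonzero constant factor in each row,
\begin{equation}\label{symb}
\sum_l\bH^\infty_le^{\mathrm il\tau}=
\begin{pmatrix}(1-\theta)\eta+\wp''&-\mathrm i(N-2)\wp'\\ \mathrm i\wp'&(N-1)\wp\end{pmatrix}\oplus(-\wp)\,\mathrm{Id}_{N-1}.
\end{equation}
Moreover $\wp\ge\frac12(1-\cos\tau)$, and the determinant of the $2\times2$ block is at most $-\wp/2$. Its upper left entry is positive at $\tau=0$ and negative at $\tau=\pi$.
\end{proposition}

\begin{proof}
The bound follows from Proposition \ref{lin} with $\by$ supported at $j_0$ and $m_j=\langle j-j_0\rangle^{-4}$. By \eqref{Plim}, \eqref{outer} and \eqref{linprof}, the limit is, up to constant factors, the linearization at $\Lambda=1$, $\xi=0$ of
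\[
\sum_{l\ne0}(-1)^{l+1}\frac{\Lambda_0\Lambda_l}{|v_l|^{N-2}}-2\eta\Lambda_0^\theta,\qquad
\sum_{l\ne0}(-1)^{l+1}\Lambda_0\Lambda_l\frac{v_l}{|v_l|^N},\qquad v_l=le_1+\xi_l-\xi_0,
\]
with $\dot\Lambda_l=\by_{l,0}$. Inserting $\by_l=e^{\mathrm il\tau}\by_0$ gives \eqref{symb}.

Put $s=N-2\ge5$ and $\epsilon=\sum_{l\ge2}l^{-s}$. Then $(7s+1)\epsilon<\frac32$. This holds for $s=5$, where $\epsilon<0.04$, and the left side decreases with $s$. From $1-\cos l\tau\le l^2(1-\cos\tau)$ and $|\sin l\tau|\le l|\sin\tau|$ we get
\[
|\wp-(1-\cos\tau)|\le\epsilon(1-\cos\tau),\qquad|\wp'|\ge(1-\epsilon)|\sin\tau|,\qquad\wp''\le\cos\tau+\epsilon .
\]
Since $s\theta=4$, the determinant divided by $\wp$ is at most
\[
(s+1)(1-\theta+\cos\tau+\epsilon)-s(1-3\epsilon)(1+\cos\tau)\le2+(7s+1)\epsilon-4<-\tfrac12 .
\]
Finally $\wp''(0)=\eta$ and $\wp''(\pi)=-1-\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

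In the $\cS$-invariant class $\xi=0$, and $\bH$ acts only on the two numbers $\by_{0,0}$ and $\by_{1,0}$. Its limit is invertible by the last assertion of Proposition \ref{red}. So $D\Phi(g,0,0)$ is uniformly invertible on this class, for every admissible invariant $g$. Lemma \ref{ift} gives an admissible invariant zero of $\Phi$, unique in a ball of fixed radius about $(g_*,0,0)$.

We denote the resulting solution of $Lu=f(u)$ by $Q_0$ for the neutral ring and by $Q$ for the charged ring. Both are bounded by $Cw$ and have all profiles equal to $U$. This is the meaning of Theorem \ref{thm3}a). By uniqueness, $Q_0$ changes sign under $\vartheta\mapsto\vartheta+\ell$.

We next drop the symmetry. Let $\cK\subset(\R^N)^{2k}$ consist of the vectors $(X(x_j))_j$ with $X$ a Killing field. It is spanned by
\[
e_1,\qquad e_2,\qquad\cos(j\ell)\,e_\al,\qquad\sin(j\ell)\,e_\al\qquad(\al\ge3).
\]
Let $\Pi$ be the orthogonal projection onto $\cK$; it is uniformly bounded in the maximum norm. For $\al\ge1$ let $\Theta_{j,\al}$ be the multiple of $\wh Z_{j,1,\al}$ with $\langle\Theta_{j,\al},Q\rangle_{j,1,\al}=1$. The factor has order $\eps_1^2\delta$. Put
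\[
\Theta(\bd)=\sum\bd_{j,\al}\Theta_{j,\al},\qquad\mathcal C_{j,\al}(u)=\eps_1^{-2}\int u\,\Theta_{j,\al}.
\]
Since $Q$ is even in each coordinate $y_\al$ at $x_j$, all other components of $\langle\Theta_{j,\al},Q\rangle$ vanish, and
\begin{equation}\label{CX}
\mathcal C_j(\ell XQ)=X(x_j)\qquad\text{for every Killing field }X .
\end{equation}
For $\bx=(g,\bc,\xi,\bd)$ with $\bd\in\cK$, let $\wt\Phi(\bx)$ be the charged system with source $\Theta(\bd)$ and the additional component $\Pi\,\mathcal C(Gg_\xi)$. It vanishes at $\bx_Q=(f(Q),0,0,0)$.

\begin{proposition}\label{nondeg}
The operator $D\wt\Phi(\bx_Q)$ is invertible. The norm of its inverse is at most $Ck^3$, and at most $C$ on $\cS'$-invariant data.
\end{proposition}

\begin{proof}
Moving $Q$ along a Killing field $\ell X$ gives an element of the kernel of $D\Phi$ with $\by_j=(0,X(x_j))$. Its component $\dot g$ has finite norm because $|\nabla f(Q)|$ decays like $e^{-p\nu|t|}$. On $B_j$, $\dot u$ is the derivative of $Q$ along a rotation about $x_j$, so it is orthogonal to all $\wh Z_{j,i,\al}$. Thus $\bH$ vanishes on $\cK$, which we identify with $\{0\}\times\cK$. We claim that
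\begin{equation}\label{claim}
(1-\Pi)\bH\text{ is invertible on }\cK^\perp,\text{ and its inverse has Euclidean norm at most }Ck^2 .
\end{equation}

By periodicity $\bH_{j,j+l}=\bH^0_l+(-1)^j\bH^1_l$. Put $\wh\bH^\iota(\tau)=\sum_{|l|\le k}\bH_l^\iota e^{\mathrm il\tau}$ for real $\tau$, with the terms $l=\pm k$ halved. For $\tau\in\ell\mathbb Z$, the matrix $\bH$ acts on the vectors $e^{\mathrm ij\tau}v+e^{\mathrm ij(\tau+\pi)}v'$ by
\[
\mathbb H(\tau)=\begin{pmatrix}\wh\bH^0(\tau)&\wh\bH^1(\tau+\pi)\\ \wh\bH^1(\tau)&\wh\bH^0(\tau+\pi)\end{pmatrix}.
\]
It suffices to consider $|\tau|\le\pi/2$. By the decay in Proposition \ref{red}, $\wh\bH^1\to0$ and $\wh\bH^0$ tends to the symbol \eqref{symb}, both \emph{in $C^2$}. So $\mathbb H(\tau)$ is uniformly invertible for $\tau_0\le|\tau|\le\pi/2$, for any fixed $\tau_0>0$.

For $|\tau|\le\tau_0$, with $\tau_0$ small, the block belonging to $(v_0,v')$ is uniformly invertible. Its Schur complement acts on $(v_1,\dots,v_N)$. The reflections in $e_2,\dots,e_N$ show that this complement is diagonal. The reflection $\vartheta\mapsto-\vartheta$ shows that its entries $\Sigma_\al(\tau)$ are even. By Proposition \ref{red} they converge in $C^2$ to functions with nonzero second derivative at $0$.

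Let $\tau_1=\tau_2=0$ and $\tau_\al=\ell$ for $\al\ge3$. Since $\bH\cK=0$, we have $\Sigma_\al(\pm\tau_\al)=0$ exactly. Integrating $\Sigma_\al''$ twice and using $\Sigma'_\al(0)=0$, we obtain, for $\tau_0$ small,
\[
|\Sigma_\al(\tau)|\ge C^{-1}|\tau^2-\tau_\al^2|\qquad\text{for }|\tau|\le\tau_0 .
\]
Passing to $\cK^\perp$ deletes precisely the rows and columns $\al$ with $\tau=\pm\tau_\al$. The remaining entries have modulus at least $C^{-1}\ell^2$ for $\tau\in\ell\mathbb Z$. This proves \eqref{claim}, and hence the bound $Ck^3$ in the maximum norm. On $\cS'$-invariant vectors in $\cK^\perp$ only $\tau=0$ and the block of $(v_0,v')$ occur, so there the bound is $C$.

In $D\wt\Phi(\bx_Q)$, absorb $\Theta(\dot\bd)$ in the first component into $\dot\bc$. By Proposition \ref{lin}, all equations but the last reduce to one equation for $\bH\by-\dot\bd$. By \eqref{claim} it determines $(1-\Pi)\by$ and then $\dot\bd$. By \eqref{CX} the last equation determines $\Pi\by$, with a uniform bound in terms of the other unknowns.
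\end{proof}

We now compare $Q$ with $Q_0$. Set
\begin{equation}\label{omega}
\varrho=(\eps_{h+1}/\eps_h)^{1/2},\qquad\omega=\varrho^{2n}\asymp\eps_{h+1}^2\asymp k^{-2K^h(N-2)/(N-4)}.
\end{equation}
Only finitely many exponents $A$ and $c$ occur in this paper, and none depends on $h$. \emph{From now on $h$ is so large that $k^A\omega^c\to0$ for all of them.}

In the next lemma the weights are those of the neutral ring, and $\wh w=\eps_{h+1}^n\sum_{j\text{ even}}G(\cdot,x_j)$.

\begin{lemma}\label{path}
There are an $\cS$-invariant source $S$ and a $C^1$ path $Q_\tau=Gg_\tau$, $0\le\tau\le1$, starting at $Q_0$, of invariant solutions of the neutral system with source $\tau S$, with the following properties.
\begin{itemize}
\item[a)] $\|g_\tau-g_0\|\le C\varrho^{1/2}$, and $|Q-Q_1|\le C\wh w\le C\omega w$ outside $\bigcup B_j$. The linearized systems along the path are uniformly invertible on the invariant class.
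\item[b)] $\int|S|w\le Ck\omega$ and $\int|S|\le Ck\eps_{h+1}^n$.
\item[c)] If $v$ is invariant and $\|Lv\|+\sup|v|/w\le C$, and if $\mathsf v$ is its profile of level $h$ at $x_0$, then
\[
\frac1{k\omega}\int Sv\to-\sq_0\int_{\R^N}f'(U)\,\Gamma\,\mathsf v .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho=R_{h+1}\varrho^{-1/N}$, so that $R_{h+1}\ll\rho\ll\eps_h$. Let $\zeta_*$ be an invariant cut-off, equal to $1$ on $B(x_j,\rho)$ for even $j$ and supported in the doubled balls. The equation
\[
\wt g=(1-\zeta_*)f(Q)+\zeta_*f(G\wt g)
\]
has an invariant solution with $\|\wt g\|\le C$. Indeed, the first term is bounded by $Cw^p$. On functions supported in the doubled balls, $G$ has norm $O(\rho^2)$ in $L^\infty$, while $w^\theta\asymp\eps_h^{-2}$ there. So the second term is determined by a contraction.

The function $\wt u=G\wt g$ solves $L\wt u=f(\wt u)+S$, where
\[
S=(1-\zeta_*)(f(Q)-f(\wt u)),\qquad Q-\wt u=G\big(\zeta_*(f(Q)-f(\wt u))\big).
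\]
In each doubled ball the last source is bounded by $C\eps_{h+1}^{n+2}(\eps_{h+1}+d_j)^{-N-2}+C\eps_h^{-n-2}$. The second term has integral $O(\rho^N\eps_h^{-n-2})=O(\varrho\,\eps_{h+1}^n)$. Hence, outside the balls $B(x_j,\rho)$ with $j$ even,
\[
|Q-\wt u|\le C\wh w\le C\varrho^{(N-2)/N}w .
\]
Moreover $Q-\wt u=(-1)^h\eps_{h+1}^n(\sq_0+o(1))\Gamma(y)$ where $d_j\asymp\eps_h$ and $j$ is even.

It follows that $|S|\le Cw^\theta\wh w$ and $\|S\|\le C\varrho^{1/2}$. Since $G(w^p)(x_j)\le C\eps_h^{-n}$ and $G(w^\theta)\le C$ by Lemma \ref{A1}, we get b). The part of $G(w^p)(x_j)$ that comes from outside $\{\eps_h/R\le d_j\le R\eps_h\}$ is at most $(CR^{-2}+o(1))\eps_h^{-n}$. So only these annuli matter in c), and rescaling them gives the stated limit.

By b) and symmetry, the linear maps $u\mapsto\langle S,u\rangle_{j,i,0}$ have norm at most $C\omega\eps_h^{-2}\le C\varrho^4$. Lemma \ref{ift} therefore gives the path and the estimate for $g_\tau$. The profiles of $\wt u$ equal $U$, so $\wt g$ is admissible by \eqref{adm}. Uniqueness gives $Q_1=\wt u$.
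\end{proof}

The next lemma describes the response to a weak external field. Let $\zeta(t)$ be an even cut-off, equal to $1$ for $|t|\le1$ and to $0$ for $|t|\ge2$. We consider two situations:
\begin{itemize}
\item[(I)] the invariant neutral system with source $\tau S$ at $Q_\tau$, with $\phi=\zeta\cosh\nu t$;
\item[(II)] the system $\wt\Phi$ at $Q$, with $\phi=\zeta e^{\nu t}$.
\end{itemize}
In either case replace $Gg_\xi$ by $Gg_\xi+\beta\phi$ throughout the system. Let $\bx'=(\dot g,\dot\bc,\dots)$ be $E$ times the derivative of the zero with respect to $\beta$ at $\beta=0$. Let $\dot u$ be the corresponding variation of $G_\xi g$.

\begin{lemma}\label{pol}
In both situations $\|\bx'\|\le C$, and
\[
\dot\su_{j,i}=-(-1)^jK^{i-1}y_*Z_0
\]
with a constant $y_*>0$. In {\rm(I)} this is uniform in $\tau$. In {\rm(II)}, the derivative $\chi$ of $\int g_\xi e^{\nu t}$ in the direction $E^{-1}\bx'$ satisfies
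\begin{equation}\label{chi}
\chi=-(2\sq_0y_*+o(1))\,k\ell^{N-2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $d_*$ be the distance to the circle through the points $x_j$. We claim that
\begin{equation}\label{agmon}
Q_0\preceq e^{-kd_*/2}\qquad\text{for }d_*\ge3\ell .
\end{equation}
Let $\psi$ be $e^{k\min\{d_*,R\}/2}$ times a cut-off in $d_*$ that vanishes for $d_*\le\ell$ and equals $1$ for $d_*\ge2\ell$. The function $\psi Q_0$ changes sign under $\vartheta\mapsto\vartheta+\ell$, so it has only angular frequencies of modulus at least $k$. Testing the equation with $\psi^2Q_0$ gives
\[
k^2\int\psi^2Q_0^2\le\int|\nabla(\psi Q_0)|^2\le\int\big(|\nabla\psi|^2+|Q_0|^\theta\psi^2\big)Q_0^2 .
\]
Here $|Q_0|^\theta\le C\delta^2k^2$ on the support of $\psi$, and $|\nabla\psi|\le\frac k2\psi$ for $d_*\ge2\ell$. Letting $R\to\infty$ gives $\int_{d_*\ge2\ell}e^{kd_*}Q_0^2\preceq1$. Interior estimates at scale $\ell$ give \eqref{agmon}.

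\emph{Step 2.} Let $u$ be $Q_\tau$ or $Q$. We show that $\|Ef'(u)\phi\|\to0$. In $B_j$ we have $Ew^\theta/W=(E/w)(w^p/W)$. Both factors are bounded. The first tends to zero at core points, and the second at the others. Outside the balls and for $d_*\le\ell\log^2k$, Lemma \ref{A1}b) bounds the same quotient by $C\delta^{2-\gamma}(\log k)^{2N}$. On the rest of the support of $\phi$ we have $u\preceq\varrho^{1/2}$, by \eqref{agmon} and Lemma \ref{path}a), and $1\preceq W$. The choice of $h$ gives the claim.

\emph{Step 3.} We have $[E\phi]_j\le C$. The profiles of $E\phi$ of level $i\ge1$ vanish, and its outer profile is the constant $-(-1)^j$. So the right-hand side of the linear system for $\bx'$ is bounded, and its components that enter $\mathcal A$ tend to zero. Lemma \ref{path}a) or Proposition \ref{nondeg} gives $\|\bx'\|\le C$, and \eqref{linprof} applies.

The vector $\by$ has period two, and $\wp'(0)=\wp'(\pi)=0$. Hence, in the limit, the equations $\dot P_{j,1,0}=0$ say that $\by_{j,0}$ has mean zero and that
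\[
2\big((1-\theta)\eta+\wp''(\pi)\big)\by_{j,0}=(-1)^j/C_0 .
\]
The bracket is negative, which gives the profiles.

Each of the $2k$ balls $B_j$ contributes $-(\sq_0y_*+o(1))\eps_1^n$ to $\int\dot g\,e^{\nu t}$. By Lemma \ref{A1}a), their complement and the variation of $\xi$ contribute $O(k\eps_1^n(\delta^\gamma+\ell))$. Dividing by $E$ gives \eqref{chi}.
\end{proof}

\begin{proposition}\label{charge}
The number $a=\int_Mf(Q)e^{\nu t}$ satisfies $|a|\asymp k\omega/E$. Moreover
\begin{equation}\label{tail}
Q\preceq\omega e^{-\nu|t|}\qquad\text{for }|t|\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $L_\tau=L-f'(Q_\tau)$, so that $L_\tau\partial_\tau Q_\tau=S$. Let $\varphi$ be continuous, invariant, supported in $\frac12\le|t|\le2$ and bounded by $1$. By Lemma \ref{path}a) there is $\psi\preceq w$ with $L_\tau\psi=\varphi$. Hence
\[
\int\varphi\,\partial_\tau Q_\tau=\int S\psi\preceq\omega .
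\]
With \eqref{agmon} and Lemma \ref{path}a), this shows that the $L^1$ norm of $Q$ on $\frac12\le|t|\le2$ is $\preceq\omega$. For $|t|\ge\frac12$ we have $|Q|^\theta=o(1)e^{-\theta\nu|t|}$. Interior estimates give \eqref{tail} for $|t|=1$. The supersolution $e^{-\nu|t|}(2-e^{-\theta\nu|t|})$ extends it to $|t|\ge1$.

Now take $\phi$ and $\dot u$ from situation (I), so that $L_\tau\dot u=Ef'(Q_\tau)\phi$. Then
\[
\frac d{d\tau}\int\phi\,LQ_\tau=\int\phi\,\big(f'(Q_\tau)\partial_\tau Q_\tau+S\big)=\frac1E\int S\dot u+\int S\phi .
\]
We have $\int f'(U)\Gamma Z_0=Z_0(0)=-C_0$ and $\eps_{h+1}^n=o(\omega/E)$. By Lemmas \ref{path} and \ref{pol}, the right side therefore equals
\[
-\big(\sq_0C_0K^{h-1}y_*+o(1)\big)\,k\omega/E,
\]
uniformly in $\tau$. By antisymmetry $\int\phi\,LQ_0=0$. The proof of Lemma \ref{path} gives $\int|L(Q-Q_1)|\le Ck\eps_{h+1}^n$. Since $Q$ is even in $t$, \eqref{tail} gives $a-\int\phi\,LQ\preceq\omega^p$. Integrating in $\tau$ proves the estimate for $a$.
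\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Part a) has been proved. Part c) follows from \eqref{far}, \eqref{omega} and Proposition \ref{charge}. For b), let $\varphi\in H^1(M)$ solve the linearized equation. By \eqref{CX} we may subtract some $XQ$ and assume $\Pi\,\mathcal C(\varphi)=0$. For any $S\in C_c^\infty(M)$, Proposition \ref{nondeg} provides $\psi\in H^1(M)$ and $\bd\in\cK$ with $(L-f'(Q))\psi=S+\Theta(\bd)$. Testing with $\varphi$ gives $\int S\varphi=0$. Hence $\varphi=0$.
\end{proof}

\section{Solutions with a ring of bubble towers concentrating at the origin}\label{s4}

In this section $0<\nu<2$ and $\la>0$, and one of the cases a)--c) of Theorem \ref{thm2} holds. The weights are those of the charged ring, and $\phi$, $\bx'$ refer to situation (II).

\subsection{The finite dimensional reduction}

We first choose the background. In case a) the ground states may be degenerate. Lemma \ref{B1} then provides a compact manifold with boundary $\cZ$, subspaces $\cE_z\subset H_0^1(\Om)$ of finite codimension, and nondegenerate critical points $u_z$ of $J|_{\cE_z}$, for $z\in\cZ$. In cases b) and c), $\cZ$ is a point, $\cE_z=H_0^1(\Om)$, and $u_z=u_0$ or $u_z=0$ respectively. We write $\equiv$ for equations that hold when tested with $\cE_z$. They hold exactly in a fixed neighbourhood of the origin.

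Let $b=b(z)=\lim_{x\to0}|x|^{n-\nu}u_z(x)$. In cases a) and b), replacing $u_z$ by $-u_z$ if necessary, we arrange that
\begin{equation}\label{sign}
ab<0\quad\text{if }\nu\ge1,\qquad ab>0\quad\text{if }\nu<1 .
\end{equation}
Put $\cM=\int_{|t|\le1}e^{2t}Q^2$. Then $C^{-1}k\eps_1^2\le\cM\preceq1$. Since $N\ge7$, we have $\ell^{N-2}=o(\eps_1^2)$, so $\chi=o(\cM)$. Define $r_k$ by
\begin{equation}\label{rk}
\begin{cases}
\cM r_k^{2-\nu}=|a|&\text{in cases a), b) with }\nu\ge1,\\
|\chi|r_k^\nu=|a|&\text{in cases a), b) with }\nu<1,\\
\cM r_k^{2-2\nu}=a^2&\text{in case c).}
\end{cases}
\end{equation}
For a large constant $D$ let
\[
\mathcal O=[r_k/D,Dr_k]\times SO(N)\times\cZ .
\]
All estimates below are uniform for $(r,O,z)\in\mathcal O$. In each case there is $\varsigma\in(0,1]$, depending only on $\nu$, with $r^\varsigma\preceq\omega\preceq r^\varsigma$. In particular $r\preceq\omega$, and $k^Ar^c\to0$ by the choice of $h$.

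We now use the coordinates $x=re^tO\sigma$ and put $T=-\log r$. The equation becomes $Lu=Vu+f(u)$ with $V=\la e^{2(t-T)}$, and $\partial\Om$ lies in $|t-T|\le C$. By Lemma \ref{B1},
\begin{equation}\label{uz}
u_z=\beta e^{\nu t}\big(1+O(e^{c(t-T)})\big)\quad\text{in the $C^1$ sense},\qquad\beta=br^\nu .
\end{equation}
We abbreviate $\cB=\omega+|\beta|$. Note that $k^Ar^c\cB=o(|a|+|\chi\beta|)$.

Let $\zeta_T(t)$ be a translate of a fixed smooth cut-off, equal to $0$ for $t\le T/2$ and to $1$ for $t\ge T/2+1$. Given $g$, let $v=Gg+\cR g\in\cE_z$ solve
\begin{equation}\label{outlin}
Lv-\zeta_T\,(V+f'(u_z))\,v\equiv g\qquad\text{in }\Om .
\end{equation}
This defines the linear operator $\cR$, which is estimated in Lemma \ref{B2}. Put
\[
\mathcal N(v)=f(u_z+v)-f(u_z)+Vv-\zeta_T\,(V+f'(u_z))\,v\quad\text{in }\Om,\qquad\mathcal N(v)=0\quad\text{elsewhere}.
\]
For $\bx=(g,\bc,\xi,\bd)$ let $v=Gg_\xi+\cR g_\xi$, $u=u_z+v$ and $\wt u=u\circ\Psi_\xi$. Define $\Phi_r(\bx)$ to be the collection of
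\begin{gather*}
g-\big(\mathcal N(v)+\Theta(\bd)\big)\circ\Psi_\xi-\sum\bc_{j,i,\al}\wh Z_{j,i,\al},\qquad
P(\wt u)-\big\langle(Vu+\Theta(\bd))\circ\Psi_\xi,\wt u\big\rangle,\\
\int\wt u\,\wh Z_{j,h_j,\al}\quad(\al\ge1),\qquad\Pi\,\mathcal C(u).
\end{gather*}
At a zero near $\bx_Q$ we have $\bc=0$ as before. Therefore
\begin{equation}\label{constr}
Lu-Vu-f(u)\equiv\Theta(\bd),\qquad u\in\cE_z,\qquad\Pi\,\mathcal C(u)=0 .
\end{equation}

\begin{proposition}\label{glue}
For large $k$ the map $\Phi_r$ has a zero $\bx$, depending continuously on $(r,O,z)\in\mathcal O$, such that
\begin{equation}\label{xexp}
\|\bx-\bx_Q-\beta E^{-1}\bx'\|\preceq r^c\cB .
\end{equation}
\end{proposition}

\begin{proof}
We work in a ball of radius $k^{-A}$ about $\bx_Q$. We use repeatedly that $w\preceq e^{\theta\nu|t|/2}W$ and $e^{-\nu|t|}\preceq w$, and that
\[
V+|u_z|^\theta\le Ce^{\theta\nu(t-T)},\qquad e^{\theta\nu(t-T)}e^{\theta\nu|t|/2}\le Cr^{\theta\nu/4}\quad\text{for }t\le T/2+1 .
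\]

\emph{Step 1.} We show that $\|D\Phi_r-D\wt\Phi\|\preceq r^c$. Put $v^0=Gg_\xi$ and $e=u_z+\cR g_\xi$, and consider a variation of norm one.

For $t\le T/2+1$, Lemma \ref{B2} gives $e\preceq e^{\nu(t-T)}$ and $\dot e\preceq e^{\theta\nu(t-T)}e^{-\nu|t|}$. Also $|f'(v^0+e)-f'(v^0)|\le C|e|^\theta$. So the variation of $(\mathcal N(v)-f(v^0))\circ\Psi_\xi$ is
\[
\preceq e^{\theta\nu(t-T)}(w+w^p)\preceq r^{\theta\nu/4}W .
\]
For $t\ge T/2+1$ we have $|\mathcal N(v)|\le C|v|^p$ and $|\mathcal N'(v)|\le C|v|^\theta$. There the variations of $\mathcal N(v)$ and of $f(v^0)$ are each $\preceq e^{-p\nu t}\preceq r^{\theta\nu/4}W$.

Near the ring $e$ is smooth, and its derivatives are $\preceq r^\nu$. So $e\circ\Psi_\xi$ and its variation have norm $[\,\cdot\,]_j\preceq r^\nu$. Lemma \ref{A2}b),c) now controls the scalar components.

\emph{Step 2.} We show that
\begin{equation}\label{resid}
\|\Phi_r(\bx_Q)+\beta E^{-1}D\wt\Phi(\bx_Q)\bx'\|\preceq r^c\cB .
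\end{equation}
At $\bx_Q$, \eqref{tail} and Lemma \ref{B2} give $v\preceq\omega e^{-\nu|t|}$ for $|t|\ge1$. We use the inequality
\[
|f(s+s')-f(s)-f(s')|\le C|s|^\theta|s'|
\]
for $t\le T/2+1$, and $|\mathcal N(v)|\le C|v|^p$ beyond. It follows that for $|t|\ge1$ each of $\mathcal N(v)$, $f(Q)$ and $\beta f'(Q)\phi$ is $\preceq r^c\cB W$.

For $|t|\le1$ we have $e-\beta\phi\preceq r^c\cB$ and $Le\preceq r^c\cB$, by \eqref{uz} and Lemma \ref{B2}. Also $V\preceq r\omega$. Since $|f(Q+e)-f(Q)-f'(Q)e|\le C|e|^p$, we get
\[
\|\mathcal N(v)-f(Q)-\beta f'(Q)\phi\|\preceq r^c\cB .
\]
In the scalar components, replacing $e$ by $\beta\phi$, dropping $V$ and linearizing in $\beta$ causes errors of the same size, by Lemma \ref{A2}. The definition of $\bx'$ gives \eqref{resid}.

\emph{Step 3.} The H\"older constant of $D\wt\Phi$ is $\preceq1$. By Proposition \ref{nondeg} and Steps 1 and 2, Lemma \ref{ift} applies with $\mathcal L=D\wt\Phi(\bx_Q)$. It gives a zero with $\|\bx-\bx_Q\|\preceq\cB$. On the segment from $\bx_Q$ to $\bx$ we have $\|D\Phi_r-\mathcal L\|\preceq r^c$, so \eqref{resid} implies \eqref{xexp}. For fixed $k$ and $\bx$, the value $\Phi_r(\bx)$ is continuous in $(r,O,z)$. Hence so is the fixed point.
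\end{proof}

With $u$ from Proposition \ref{glue}, define the reduced functional $I(r,O,z)=J(u)$.

\begin{proposition}\label{reduce}
The function $I$ is of class $C^1$, and
\begin{equation}\label{dI}
r\partial_rI=-\int\Theta(\bd)\,\partial_tu .
\end{equation}
At an interior critical point of $I$, the function $u$ is a nodal solution of \eqref{pro}.
\end{proposition}

\begin{proof}
Regard \eqref{constr} as an equation in $H_0^1(\Om)$ with finitely many constraints and Lagrange multipliers. The constraints depend smoothly on $(r,O,z)$. Since $D\Phi_r(\bx)$ is invertible, the linearization of \eqref{constr} can be solved for every additional source in $C_c^\infty(\Om\setminus\{0\})$. As in the proof of Theorem \ref{thm3}b), its kernel is therefore trivial. It is Fredholm of index zero, hence invertible. The implicit function theorem shows that the continuous family $u$ is of class $C^1$ in $H_0^1(\Om)$.

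Changing $r$ or $O$ moves the functions $\Theta_{j,\al}$ along a Killing field $X$. Differentiating the constraint $\Pi\,\mathcal C(u)=0$ shows that the corresponding derivative of $I$ is $-\int\Theta(\bd)Xu$. For $X=\partial_t$ this is \eqref{dI}.

At a critical point choose $X$, of size $O(\max_j|\bd_j|)$, with $X(x_j)=\bd_j$ for all $j$. On the supports of the $\Theta_{j,\al}$ we have $u-Q\preceq\cB$. Integration by parts and \eqref{CX} give
\[
0=\ell\eps_1^{-2}\int\Theta(\bd)Xu=(1+o(1))\sum_j|\bd_j|^2 .
\]
Thus $\bd=0$.

In case a) we use the notation of Lemma \ref{B1}. The remaining multiplier is $\sum_le_l\varphi_l$ with $e\perp z$, and $\pi(u)=sz$ with $s\ne0$. The derivative of $I$ in a direction $\dot z\perp z$ is $s\,e\cdot\dot z$. So $e=0$ as well. Finally, $u$ changes sign because it contains bubbles of both signs.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

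\begin{lemma}\label{expand}
Uniformly on $\mathcal O$,
\begin{equation}\label{Iexp}
I=\frac1N\int|Q|^{2^*}+J(u_z)+o(1).
\end{equation}
In cases a) and b),
\begin{equation}\label{force1}
-r\partial_rI=\nu ab\,r^\nu+\nu\chi b^2r^{2\nu}+\la\cM r^2+o\big(|a|r^\nu+|\chi|r^{2\nu}+\cM r^2\big).
\end{equation}
In case c),
\begin{equation}\label{force2}
-r\partial_rI=\frac{\mathfrak m(\la)}{2|S^{N-1}|}a^2r^{2\nu}+\la\cM r^2+o\big(a^2r^{2\nu}+\cM r^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{constr} with $u$ gives $I=\frac1N\int|u|^{2^*}$. Likewise $J(u_z)=\frac1N\int|u_z|^{2^*}$. The $L^{2^*}$ norms of $\wt u-Q$ and $u_z$ on $t\le T/2$ are $\preceq r^c$. So are those of $u-u_z$ and $Q$ on $t\ge T/2$. The Jacobian of $\Psi_\xi$ differs from $1$ by $\preceq r^c$. This proves \eqref{Iexp}.

Let $\hat a=\int g_\xi e^{\nu t}$. By \eqref{xexp}, \eqref{tail} and Lemma \ref{B2},
\begin{equation}\label{ahat}
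\hat a-a-\chi\beta\preceq r^c\cB,\qquad v\preceq\cB e^{-\nu|t|}\quad\text{for }|t|\ge1 .
\end{equation}
Put $\ov a=\hat a/(2\nu|S^{N-1}|)$. Then \eqref{far} gives
\begin{equation}\label{vfar}
Gg_\xi-\ov ae^{-\nu t}\preceq r^c\cB e^{-\nu t}\qquad\text{in the $C^1$ sense, for }t\ge T/2-2 .
\end{equation}
Multiply \eqref{constr} by $\partial_tu$ and integrate over $t\le t_1$, where $1\le t_1\le T-C$. Using \eqref{dI} we obtain
\[
-r\partial_rI=\cP_{t_1}(u):=\int_{t=t_1}\Big(\frac12\big(|\nabla_\sigma u|^2+(\nu^2-V)u^2-u_t^2\big)-F(u)\Big)+\int_{t\le t_1}Vu^2 .
\]
In the same way $\cP_{t_1}(u_z)=0$. From \eqref{xexp} and \eqref{ahat} we have
\begin{equation}\label{L2}
\begin{aligned}
\int_{|t|\le1}V(u^2-u_z^2)&=\la\cM r^2(1+o(1)),\\
\int_{|t|\ge1,\ t\le T/2}V|u^2-u_z^2|&\preceq r|\beta|\cB+(Tr^2+Tr^{1+\nu})\cB^2 .
\end{aligned}
\end{equation}

In cases a) and b) take $t_1=T/2-1$. By \eqref{vfar} and Lemma \ref{B2}, $v-\ov ae^{-\nu t}\preceq r^c\cB e^{-\nu t}$ there, in the $C^1$ sense. With \eqref{uz}, the boundary terms of $\cP_{t_1}(u)-\cP_{t_1}(u_z)$ equal
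\[
2\nu^2|S^{N-1}|\,\ov a\beta+O(k^Ar^c\cB r^\nu)=\nu\hat a\beta+O(k^Ar^c\cB r^\nu).
\]
Since $\nu<2$, the second integral in \eqref{L2} is also $\preceq r^c\cB r^\nu$. Now \eqref{ahat} gives \eqref{force1}.

In case c), $u=v$ and $\hat a=a(1+o(1))$. Since $\nu<1$, the second integral in \eqref{L2} is $o(a^2r^{2\nu})$. Put $s=t-T$ and undo the rotation $O$. By \eqref{vfar} and Lemma \ref{B2},
\[
\frac u{\ov ar^\nu}=(1+o(1))e^{-\nu s}+O(e^{(\theta-1)\nu s})\qquad\text{for }s\ge-T/2 .
\]
These functions converge locally in $C^1$ to a solution of the linear Dirichlet problem. By the uniqueness in Lemma \ref{B2}, the limit is the function $\mathbb G$ of \eqref{mass}, written on the cylinder. Take $t_1=T+s_1$ with $s_1$ fixed and very negative. By dominated convergence, the boundary term and the integral over $T/2\le t\le t_1$ add up to $\ov a^2r^{2\nu}(\cP^0+o(1))$. Here $\cP^0$ is the expression $\cP_{s_1}(\mathbb G)$ without the term $F$, and it does not depend on $s_1$.

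By separation of variables, the spherical mean of $\mathbb G$ is $e^{-\nu s}+\mathfrak m(\la)e^{\nu s}+O(e^{(2-\nu)s})$, and the rest of $\mathbb G$ tends to zero as $s\to-\infty$. Letting $s_1\to-\infty$ gives $\cP^0=2\nu^2|S^{N-1}|\mathfrak m(\la)$. This proves \eqref{force2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $D$ large, and then let $k$ be large. Choose $\epsilon>0$ such that $J(u_z)\ge\min_\cZ J(u_z)+2\epsilon$ on $\partial\cZ$; this condition is empty in cases b) and c). By \eqref{Iexp}, the compact set
\[
\mathcal O'=\Big\{I\le\frac1N\int|Q|^{2^*}+\min_\cZ J(u_z)+\epsilon\Big\}\subset\mathcal O
\]
has no point with $z\in\partial\cZ$. It contains a segment $[r_k/D,Dr_k]\times\{(O,z)\}$.

Consider first cases a) and b) with $\nu<1$. Then $\cM r^2=o(|\chi|r^{2\nu})$, $ab>0$ and $\chi<0$. By \eqref{rk} and \eqref{force1}, $\partial_rI<0$ at $r=r_k/D$ and $\partial_rI>0$ at $r=Dr_k$. So the minimum of $I$ is attained at an interior point.

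In the remaining cases $\partial_rI>0$ at $r=r_k/D$ and $\partial_rI<0$ at $r=Dr_k$. For $\nu\ge1$ this follows from \eqref{force1}, since $ab<0$ and $\chi r^{2\nu}=o(\cM r^2)$. In case c) it follows from \eqref{force2}, since $\mathfrak m(\la)<0$.

Suppose that $\mathcal O'$ contains no critical point. A smooth vector field close to $-\nabla I$ then decreases $I$ at a positive rate on $\mathcal O'$, and it points strictly outward on the two faces $r=r_k/D$ and $r=Dr_k$. Every trajectory starting on the segment stays in $\mathcal O'$ until it reaches one of these faces, which happens in finite time. The sets of points that reach a given face are open, disjoint and nonempty. This contradicts the connectedness of the segment.

By Proposition \ref{reduce} we obtain a nodal solution $u_k$ for every large $k$. By \eqref{Iexp}, $J(u_k)\ge C^{-1}k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
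If $\la^*<\la<\la_1$, case a) of Theorem \ref{thm2} applies. If $0<\la<\la^*$, then $\nu<1$. Since $S_{\mu,\la^*}=S_{\mu,0}$, the facts recalled in the introduction give $\mathfrak m(\la)<\mathfrak m(\la^*)\le0$. So case c) applies.
\end{proof}

\appendix
\section{Appendix}\label{appA}

Here we prove the estimates needed in Section \ref{s3}. A sequence of points consists of \emph{core points} of level $i$ at $x_j$ if $d_j=O(\eps_i)$ and, when $i<h_j$, also $d_j/R_{i+1}\to\infty$.

\begin{lemma}\label{A1}
The following estimates hold uniformly in $k$ and $m$.
\begin{itemize}
\item[a)] $w^m\asymp m_jw_j$ on $B(x_j,\ell/2)$, and $GW^m\le Cw^m$. The part of $GW^m$ that comes from $M'=M\setminus\bigcup B_j$ is at most $C\delta^\gamma w^m$, and $\int_{M'}We^{\nu t}\le Ck\delta^\gamma\eps_1^n$.
\item[b)] $w^\theta w^m\le CW^m$ and $G(w^\theta)\le C$. On $M'$ we have $w^\theta w^m\le C\delta^{2-\gamma}W^m$. Along any sequence of points with no subsequence of core points, $w^\theta w^m=o(W^m)$.
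\item[c)] $G_\xi g$ and its first two derivatives in $\xi$ are bounded by $C\|g\|w$. More precisely,
\[
|\partial_\xi G_\xi g\cdot\dot\xi|\le C\|g\|\sum_j|\dot\xi_j|w_j .
\]
These derivatives are annihilated by $L$ in each $B_j$.
\end{itemize}
\end{lemma}

\begin{proof}
a) On $B(x_j,\ell/2)$ we have $w_j\ge C^{-1}E$, and $w_l\le CE\langle j-l\rangle^{2-N}$ for $l\ne j$. Since $N-2\ge5$, we also have $\sum_lm_l\langle j-l\rangle^{2-N}\le Cm_j$. This proves the first claim. Scaling gives $G(1_{B_j}W)\le Cw_j$.

Let $\mathcal V=\eps_1^\gamma d^{-2-\gamma}e^{-\theta\nu|t|/2}1_{M'}$. Near the circle, $d$ is comparable on $M'$ to $\ell$ plus the distance to the circle. Integrating first along the circle, we find
\[
\sup G\mathcal V\le C\eps_1^\gamma\Big(1+\sup_{y_0}\int_{\R^{N-1}}\frac{dy}{|y-y_0|^{N-3}(\ell+|y|)^{2+\gamma}}\Big)\le C\delta^\gamma .
\]
On $M'$ we have $w_j\asymp\eps_1^nG(\cdot,x_j)$. For $|t'|\le1$ the triangle inequality gives
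\[
G(x,x')G(x',x_j)\le CG(x,x_j)\big(G(x,x')+G(x',x_j)\big).
\]
For $|t'|\ge1$ we have $\mathcal Vw_j\le C\eps_1^{n+\gamma}e^{-(1+\theta/2)\nu|t'|}$. Hence $G(\mathcal Vw_j)\le C\delta^\gamma w_j$ outside $B_j$. The maximum principle extends this to $B_j$. Summing with the weights $m_j$ proves the bounds for $GW^m$. Letting $t\to\infty$ gives the last claim.

b) In $B_j$,
\[
w_j^p\le C\sum_i\frac{\eps_i^{n+\gamma}}{(\eps_i+d_j)^{N+\gamma}}\Big(\frac{\eps_i}{\eps_i+d_j}\Big)^{2-\gamma}.
\]
A sequence in $B_j$ without core subsequences has, after passing to a subsequence, $\eps_i\ll d_j\le CR_i$ for some $i$. There $w_j$ is comparable to its $i$-th term, so $w_j^p=o(W)$.

On $M'$ we have $w\le C\eps_1^n\ell^{-1}d^{3-N}e^{-\nu|t|}$. Therefore
\[
w^\theta\le C\delta^{2-\gamma}(d/\ell)^{\theta+\gamma-2}\,\mathcal V\le C\delta^{2-\gamma}\mathcal V,
\]
because $\theta+\gamma\le2$. Finally $w^\theta\le C\sum_i\eps_i^2(\eps_i+d_j)^{-4}$ in $B_j$. The potential of this part is bounded, and it is at most $C\delta^2(\ell/d_j)^{N-2}$ outside $B_j$. Summing over $j$ gives $G(w^\theta)\le C$.

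c) The kernel of $G_\xi$ is $G(\Psi_\xi x,\Psi_\xi x')$ times the Jacobian of $\Psi_\xi$ at $x'$. Choose an isometry $\mathcal I$, smooth in $\xi$, with $\mathcal Ix=\Psi_\xi x$ and with $\xi$-derivatives of size $O(\ell)$. The first factor equals $G(x,\mathcal I^{-1}\Psi_\xi x')$. The first two $\xi$-derivatives of $\mathcal I^{-1}\Psi_\xi x'$ are $O(\min\{\dist(x,x'),\ell\})$. So the kernel and these derivatives are bounded by $CG(x,x')$. The kernel depends on $\xi_j$ only if $x$ or $x'$ lies in $B(x_j,\ell/2)$. Now a) gives the estimates. The last claim follows from $LG_\xi g=g$ in $B_j$.
\end{proof}

\begin{lemma}\label{A2}
Consider a sequence of functions with $[u]_j\le C$.
\begin{itemize}
\item[a)] A subsequence has profiles as in \eqref{prof}, and $|\Delta\su_i|\le C(1+|y|)^{-N-\gamma}$ for $i\ge1$. At core points of level $i$,
\[
(-1)^{j+i-1}\eps_i^nu-\su_i(y/\eps_i)\to0 .
\]
Formula \eqref{outer} holds and may be differentiated in $\xi$.
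\item[b)] Each $P_{j,i,\al}$ is the sum of a quadratic form, uniformly bounded with respect to $[\,\cdot\,]_j$, and a functional that tends to zero in $C^2$ on bounded sets. The limits \eqref{Plim} hold. By polarization, so do their linearizations.
\item[c)] For every $V\in C^1(B_j)$ we have $|\langle Vu,u\rangle_{j,i,\al}|\le C\|V\|_{C^1}[u]_j^2$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Split $1_{B_j}Lu=\sum_lg_l$ in proportion to the terms of $W$. Then $|g_l|\le C\eps_l^{n+\gamma}(\eps_l+d_j)^{-N-\gamma}$. Write
\[
u=\sum_lGg_l+H .
\]
We have $LH=0$ in $B_j$, and $|H|\le CE$ by the maximum principle. The rescaled functions $(-1)^{j+l-1}\eps_l^{n+2}g_l(\eps_ly)$ have weak-$*$ limits $\mathsf g_l$. The rescaled potentials converge in $C^1_{\rm loc}(\R^N)$ to $\su_l=\Gamma*\mathsf g_l$. Also $(-1)^{j-1}E^{-1}H(\ell y)$ converges to a harmonic function $\su_0$. At core points of level $i$, all terms other than $Gg_i$ are $o(\eps_i^{-n})$. At scale $\ell$, $Gg_1$ becomes a multiple of $\Gamma$, and the other $Gg_l$ are negligible. This proves \eqref{prof}.

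For $u=G_\xi g$, each other ball contributes a point source to $H$ in the limit. These contributions are dominated by $CE\langle l\rangle^{2-N}$, and $M'$ contributes $O(\delta^\gamma E)$. This gives \eqref{outer}. By Lemma \ref{A1}c), the same argument applies to the derivative in $\xi$.

b) Apply \eqref{poh} on $B(x_j,R_i)$. Since $N>4$, dominated convergence gives $\eps_i^{-2}\int_{B(x_j,R_i)}\varpi_0u^2\to\int\su_i^2$. It remains to evaluate the flux of $\mathcal J_\al$.

Let $i\ge2$, $R=R_i$ and $\varrho_i=\eps_i/R=R/\eps_{i-1}$. For $l\ge i$, expand the kernel in $Gg_l$ to first order about $y'=0$. Treating $|y'|<R/2$ and $|y'|>R/2$ separately, and using $1<\gamma<2$, we find a remainder $O(\eps_l^{n+\gamma}R^{2-N-\gamma}+\eps_l^nR^{4-N})$ on $|y|=R$. For $l<i$, the function $Gg_l$ is of class $C^{1,\gamma-1}$ at scale $\eps_l$, with amplitude $\eps_l^{-n}$. We use its first order Taylor expansion, and likewise that of $H$. On $|y|=R$ this gives
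\[
u=\mathsf a\,\Gamma+\mathsf a'\cdot\nabla\Gamma+\mathsf b+\mathsf b'\cdot y+\mathsf r,\qquad|\mathsf r|+R|\nabla\mathsf r|\le C\eps_{i-1}^{-n}\varrho_i^\gamma .
\]
Here $|\mathsf a'|\le C\eps_i^{n+1}$ and, with $\epsilon=(-1)^{j+i-1}$,
\[
\eps_i^{-n}\mathsf a\to\epsilon\,\sq(\su_i),\qquad\eps_{i-1}^n\mathsf b\to-\epsilon\,\su_{i-1}(0),\qquad\eps_{i-1}^{n+1}\mathsf b'\to-\epsilon\nabla\su_{i-1}(0).
\]
For the harmonic function $u-\mathsf r$, the Euclidean fluxes associated with $-\Delta$ are
\[
n\,\mathsf a\mathsf b+O(|\mathsf a'||\mathsf b'|)\quad(\al=0),\qquad\mathsf a\,\mathsf b'_\al\quad(\al\ge1).
\]
The natural size of the flux is $R^{N-2}\eps_{i-1}^{-2n}=\kappa_i\eps_i^2$ for $\al=0$, and $\kappa_i\eps_i^2/R$ for $\al\ge1$. Relative to it, $\mathsf r$ causes an error $O(\varrho_i^\gamma)$. The metric, the terms containing $u^2$, the term $F(u)$ and the product $|\mathsf a'||\mathsf b'|$ cause errors $O(\varrho_i^2)$. After the normalization in $P$, all errors are therefore $O(\varrho_i^{\gamma-1})$. This proves \eqref{Plim} for $i\ge2$.

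For $i=1$, the second limit in \eqref{prof} holds in $C^1$ on $|y|=1/5$. Also $E^2\ell^{N-2}=\kappa_1\eps_1^2$, and $F(u)$ has relative size $O(\delta^2)$. Computing the Euclidean fluxes of the limit gives \eqref{Plim}.

All bounds depend only on $[u]_j$. The only term that is not quadratic is the flux of $F(u)X_\al$. Since $F\in C^2$, its estimate above also applies to its first two derivatives.

c) Write $uX_\al u=\frac12X_\al(u^2)$ and integrate by parts. The volume terms are $O(\eps_i^2)$. The boundary term is $O(R_i^2\eps_i^2)$ for $\al=0$ and $O(R_i\eps_i^2)$ for $\al\ge1$.
\end{proof}

\section{Appendix}

The following lemmas are used in Section \ref{s4}. We write $s=\log|x|$, so that $s=t-T$ in the coordinates of that section.

\begin{lemma}\label{B1}
Assume case a) of Theorem \ref{thm2}. There are linearly independent $\varphi_1,\dots,\varphi_\iota\in C_c^\infty(\Om\setminus\{0\})$, a compact smooth region $\cZ\subset S^{\iota-1}$, and a $C^1$ family $(u_z)_{z\in\cZ}$ with the following properties. Put $\pi(u)=(\int u\varphi_l)_l$ and $\cE_z=\{u:\pi(u)\in\R z\}$. Then $u_z$ is a nondegenerate critical point of $J|_{\cE_z}$, $\pi(u_z)\ne0$, and
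\[
\min_\cZ J(u_z)<\min_{\partial\cZ}J(u_z).
\]
On the cylinder, $u_z=b(z)e^{\nu s}+O(e^{(\nu+c)s})$ in the $C^1$ sense, uniformly in $z$, and $b$ is continuous and positive. The same expansion holds for any solution of \eqref{pro}, with some real coefficient $b$.
\end{lemma}

\begin{proof}
Since $S_{\mu,\la}<S_{\mu,0}$, the Brezis--Lieb argument shows that minimizing sequences are precompact. So the set $\mathcal G$ of positive ground states is nonempty and compact in $H_0^1(\Om)$. Choose independent $\varphi_1,\varphi_2,\dots$ with dense span in $L^2(\Om)$. By compactness, for large $\iota$ and all $u\in\mathcal G$, we have $\pi(u)\ne0$ and $J''(u)$ is positive definite on $\ker\pi$. Since $J''(u)[u,u]<0$, it is nondegenerate on $\R u\oplus\ker\pi$.

For large $\iota$ the map $u\mapsto\pi(u)/|\pi(u)|$ is injective on $\mathcal G$. Otherwise there are $u_\iota\ne u_\iota'$ with the same image, for a sequence $\iota\to\infty$. Their limits are proportional ground states, hence equal to a single $u\in\mathcal G$. By the equation, $(u'_\iota-u_\iota)/\|u'_\iota-u_\iota\|$ converges strongly to a nonzero element $\psi$ of the kernel of $J''(u)$. Testing with the $\varphi_l$ shows that $\psi\in\R u$. This is impossible, because $J''(u)[u,u]<0$.

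The implicit function theorem now extends the inverse of this map to a family $u_z$ on a small compact neighbourhood $\cZ$ of its image. Each $u_z$ lies on the Nehari manifold. So $J(u_z)$ is at least the ground state level, with equality only if $u_z\in\mathcal G$. This gives the inequality between the minima.

The family is compact in $H^1$. Moser iteration therefore shows that it is bounded on the cylinder and tends to zero uniformly as $s\to-\infty$. The maximum principle gives $u_z=O(e^{\nu's})$ for each $\nu'<\nu$. Hence $Lu_z=O(e^{(\nu+c)s})$, and the expansion and the continuity of $b$ follow as in \eqref{far}. This argument applies to any solution. For $u\in\mathcal G$ we have $Lu\ge0$, so $u\ge C^{-1}e^{\nu s}$ near $s=-\infty$. After shrinking $\cZ$, we get $b>0$.
\end{proof}

\begin{lemma}\label{B2}
In each of the cases a)--c), and for $T$ large, problem \eqref{outlin} has a unique solution for every $g$ with $\|g\|<\infty$. The correction $\cR g$ depends only on the restriction of $Gg$ to $t\ge T/2$, and $L\cR g=0$ for $t<T/2$. With $B=\sup_{t\ge T/2}e^{\nu t}|Gg|$,
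\[
|\cR g|\le CBe^{-\nu t}e^{\theta\nu(t-T)}\quad\text{in }\Om,\qquad|\cR g|\le CBe^{\nu(t-T)}\quad\text{for }t\le T/2+1 .
\]
Moreover, the homogeneous problem with $\zeta_T$ replaced by $1$ has no nonzero solution of size $O(e^{(\theta-1)\nu s})$.
\end{lemma}

\begin{proof}
For $|\nu'|<\nu$ the function $e^{\nu's}$ is a strict supersolution of $L$. So the Dirichlet inverse of $L$ is bounded on $e^{\nu's}L^\infty$. The potential $V+f'(u_z)=O(e^{\theta\nu s})$ gives a compact perturbation. A solution of the homogeneous constrained problem in this space gains decay by iteration, until it lies in $H_0^1$. It then vanishes, because $u_z$ is nondegenerate on $\cE_z$. So the constrained problem is invertible on $e^{(\theta-1)\nu s}L^\infty$, uniformly for $z$ in the compact set $\cZ$. Inserting $\zeta_T$ changes the operator by $O(r^{\theta\nu/2})$.

The function $\cR g$ solves this problem with right-hand side
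\[
\zeta_T\,(V+f'(u_z))\,Gg=O\big(Br^\nu e^{(\theta-1)\nu s}\big).
\]
Its boundary values and the data in its constraints are $O(Br^\nu)$. This gives the first estimate. For $t<T/2$ we have $L\cR g=0$, and $\cR g=o(e^{-\nu t})$ as $t\to-\infty$. Comparison with $e^{\nu t}$ gives the second estimate.
\end{proof}

\end{document}
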